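\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\U}{\mathsf U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Global dynamics below the least action for the nonlinear Schr\"odinger equation on metric graphs with bounded edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scattering below the least action for the mass-supercritical nonlinear Schr\"odinger equation is known on star graphs with a Kirchhoff or repulsive vertex. We prove it on every Kirchhoff graph without loops, for almost all edge lengths and at all frequencies, when the power is large. For every power $p>5$, we treat trees with delta couplings of either sign and at most one eigenvalue: at large frequency, each solution in the potential well splits into a small standing wave and a linear wave. The two largeness assumptions cannot both be removed, since for $p$ close to $5$ standing waves enter the well on every branching tree that is not a star. The proofs rest on a weak dispersive estimate for graphs with cycles and on two replacements for the virial identity.
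\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\G$ be a connected metric graph with finitely many edges, at least one of which is a half-line. Functions in $H^1(\G)$ are continuous at the vertices. Given real numbers $\alpha_v$, let $H$ be the self-adjoint operator with form
\[
q(f)=\|f'\|_2^2+\sum_v\alpha_v|f(v)|^2,\qquad f\in H^1(\G).
\]
Thus $H=-\partial_x^2$ on the edges, and the outgoing derivatives at $v$ add up to $\alpha_vf(v)$. The case $\alpha_v=0$ is the Kirchhoff condition. We study
\begin{equation}\label{NLS}
i\partial_tu=Hu+\mu|u|^{p-1}u,\qquad u(0)=u_0\in H^1(\G),\qquad p>5,\quad \mu=\pm1 .
\end{equation}
This problem is locally well-posed, with uniqueness in $L^\infty_tH^1$; see e.g.\ \cite{CFN}. The mass $M(u)=\|u\|_2^2$ and the energy $E(u)=\frac12q(u)+\frac{\mu}{p+1}\|u\|_{p+1}^{p+1}$ are conserved. We say that $u$ \emph{scatters} as $t\to\pm\infty$ if $e^{itH}u(t)$ converges in $H^1$.

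Put $S_\omega=E+\frac\omega2M$ and $\|f\|_\omega^2=q(f)+\omega M(f)$. In the focusing case $\mu=-1$, and for $\omega>-\inf\sigma(H)$, the least action is
\[
\n_\omega=\inf\{S_\omega(f):f\ne0,\ \|f\|_\omega^2=\|f\|_{p+1}^{p+1}\}.
\]
The region below it is the union of two invariant sets,
\[
PW_\omega^+=\{S_\omega<\n_\omega,\ \|f\|_{p+1}^{p+1}\le\|f\|_\omega^2\},\qquad
PW_\omega^-=\{S_\omega<\n_\omega\}\setminus PW_\omega^+ .
\]
Solutions in the well $PW^+_\omega$ are global, and the question is how they behave for large times. They scatter on the line \cite{AN,FXC}, also in the presence of a repulsive delta \cite{II}; see \cite{BV} for the defocusing case. Hamano, Ikeda, Inui and Shimizu \cite{HIIS} proved scattering on star graphs with $\alpha_v\ge0$. All these proofs use the dispersive estimate and the positivity of the virial functional.

Both tools depend on the special geometry. A virial vector field has to vanish at the vertices, so it cannot be increasing along a bounded edge. If the graph has a cycle, resonances approach the real axis \cite{CT}; the dispersive estimates of Banica and Ignat \cite{BI1,BI2} concern trees. Finally, an attractive vertex creates small standing waves inside the well. Their asymptotic stability on the line is treated in \cite{Miz,MMS1,CM}. For large data with small mass, Nakanishi \cite{Nak} and Masaki, Murphy and Segata \cite{MMS2} handled the cubic equation on $\R^3$ with a potential. On general graphs, work has concentrated on standing waves and orbital stability, e.g.\ \cite{AST,BMP,PSV,CN}. We know of no large data scattering theorem for \eqref{NLS} on a branching graph with a bounded edge.

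\subsection{Main results}

A \emph{loop} is a cycle that meets the rest of the graph at a single point.

\begin{theorem}[General graphs, large powers]\label{ThA}
Let $\mu=-1$ and $\alpha_v=0$ for all $v$, and assume that $\G$ has no loop. For almost every choice of the lengths of the bounded edges, there is $p_0$ such that the following holds for all $p\ge p_0$ and all $\omega>0$.
\begin{itemize}
\item If $u_0\in PW_\omega^+$, then $u$ scatters in both time directions.
\item If $u_0\in PW_\omega^-$, then $u$ scatters in neither direction.
\end{itemize}
If $\G$ is a tree with at most one vertex of degree one, every choice of lengths is allowed.
\end{theorem}

The geometric assumptions are needed. A loop, or a cycle with commensurable edges, supports standing waves of arbitrarily small $H^1$ norm, obtained from odd periodic solutions of the stationary equation.

The second result covers all $p>5$ and allows attractive vertices. We assume:
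\begin{itemize}
\item[(T)] $\G$ is a tree with at most one vertex of degree one. Either $H\ge0$, or $H$ has exactly one negative eigenvalue and $Hf=0$ has no bounded nonzero solution.
\end{itemize}
Examples are the line with finitely many repulsive deltas, and the line or any star graph with one attractive delta. When there is an eigenvalue, $\Phi[z]$ denotes the family of small standing wave profiles that bifurcates from it (Section~\ref{small}). Otherwise $\Phi=0$.

\begin{theorem}[Trees, all powers]\label{ThB}
Assume {\rm(T)}, and let $p>5$ and $\mathcal E>0$. There is $\omega_0$ with the following property. Suppose that, for some $\omega\ge\omega_0$, either
\begin{itemize}
\item $\mu=-1$ and $u_0\in PW^+_\omega$, or
\item $\mu=1$ and $S_\omega(u_0)<\mathcal E\,\omega^{\frac{p+3}{2(p-1)}}$.
\end{itemize}
Then there are $u_\pm\in H^1(\G)$, $z_\pm\ge0$ and a real function $\theta(t)$ such that
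\begin{equation}\label{res}
\lim_{t\to\pm\infty}\|u(t)-e^{i\theta(t)}\Phi[z_\pm]-e^{-itH}u_\pm\|_{H^1}=0 .
\end{equation}
\end{theorem}

In both theorems the threshold is the exact least action of the graph. It may or may not be attained, and no uniqueness or nondegeneracy of minimizers is assumed.

Let $Q$ be the even positive solution of $-Q''+Q=Q^p$ on $\R$, and let $s_c=\frac12-\frac2{p-1}$. For a large class of graphs the threshold is that of $Q$, as in \cite{HIIS}.

\begin{corollary}[Without frequency]\label{Cor}
Let $\mu=-1$, and suppose that
\[
M(u_0)^{\frac{1-s_c}{s_c}}E(u_0)<M(Q)^{\frac{1-s_c}{s_c}}E(Q),\qquad
M(u_0)^{\frac{1-s_c}{s_c}}q(u_0)<M(Q)^{\frac{1-s_c}{s_c}}\|Q'\|_2^2 ,
\]
where the right-hand sides are computed on the line.
\begin{enumerate}
\item[(i)] Let $\G$ and $p$ be as in Theorem~\ref{ThA}. If every point of $\G$ lies on a trail (a path without repeated edges) that is infinite in both directions, then $u$ scatters.
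\item[(ii)] Assume {\rm(T)} and that all degrees are at least three. Then \eqref{res} holds if $M(u_0)\le m_0(\G,H,p)$.
\end{enumerate}
\end{corollary}

One cannot have all powers and all frequencies at once.

\begin{theorem}[Failure near $p=5$]\label{ThC}
Let $\mu=-1$, and let $\G$ be a Kirchhoff tree with all degrees at least three and with at least one bounded edge. There is $p_1>5$ such that, for each $5<p<p_1$, some $PW_\omega^+$ contains a nonzero standing wave.
\end{theorem}

Hence, among these trees, the scattering theorem of \cite{HIIS} holds for all $p>5$ and $\omega>0$ only on stars.

\subsection{Idea of proof and our contribution}

For Theorem~\ref{ThA} we first prove a polynomial decay estimate that is uniform in the frequency (Proposition~\ref{weak}). It comes from expanding the generalized eigenfunctions in the number of edges crossed and averaging over the lengths. When $p$ is large, this estimate forces a nonscattering solution in the well to stay close to a Green function for all large times. In that region the functional
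\[
\int|u|^2\im\big(\bar u\,(H+\omega)^{-1}u\big)\,dx
\]
is bounded and increases at a definite rate. It makes sense on any graph and needs no vector field.

For Theorem~\ref{ThB} we follow the scheme of Kenig and Merle \cite{KM}. As in \cite{Nak}, nonlinear profiles are defined as weak limits, and the small standing wave is handled by the weighted estimates of \cite{Miz}. The new difficulty is that a critical element may travel along bounded edges and across vertices, arbitrarily close to the threshold. We treat it with a virial functional whose vector field depends on the solution. Its bilinear part resembles the interaction Morawetz functional of \cite{DM}.

In both proofs, monotonicity up to the exact threshold is obtained by deforming the solution until it leaves the well. This adapts an idea from the instability theory of \cite{SS,GSS}.

\subsection{Remarks and organization of the paper}

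We do not prove blow-up in $PW^-_\omega$, and our values of $p_0$ and $\omega_0$ are not explicit. Scattering for all defocusing data on a general tree remains open.

Section~\ref{Var} contains the variational facts and Section~\ref{Lin} the linear estimates. Theorem~\ref{ThA} is proved in Section~\ref{Large}, Theorem~\ref{ThB} in Sections~\ref{Comp} and~\ref{Rig}, and Theorem~\ref{ThC} in Appendix~\ref{App}. By time reversal we consider only $t\to+\infty$. We write $\rho=|u|^2$ and $j=\im(\bar uu')$, so that $\partial_t\rho=-2j'$. The letter $\chi$ denotes a smooth even cutoff with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\section{Variational argument}\label{Var}

Let $L=\sqrt\omega$. The map $u\mapsto L^{-2/(p-1)}u(t/L^2,x/L)$ reduces the frequency to $1$ and divides the action by $\omega^{(p+3)/(2(p-1))}$. The new graph $\G_L$ has lengths multiplied by $L$, couplings $\alpha_v/L$, and operator $H_L$. In these variables we write $S$, $\n$, $\W$ and $\|f\|$ for $S_1$, $\n_1$, $PW_1^+$ and $(q(f)+M(f))^{1/2}$.

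Every point is the origin of an infinite path, so $\|f\|_\infty\le\|f\|_{H^1}$. In particular $\|f\|^2=(1+O(1/L))\|f\|_{H^1}^2$, with exact equality of the norms in the Kirchhoff case.

Let $\mu=-1$ and $\kappa=\frac{2(p+1)}{p-1}$. Since $\n=\inf_{f\neq0}\sup_{\lambda>0}S(\lambda f)$, the sharp Sobolev inequality is
\begin{equation}\label{Sob}
\|f\|_{p+1}^2\le C_S\|f\|^2,\qquad C_S=(\kappa\n)^{-\frac{p-1}{p+1}}.
\end{equation}
Consequently
\begin{equation}\label{well}
\|f\|^2\le\kappa\n\quad\Longrightarrow\quad\|f\|_{p+1}^{p+1}\le\|f\|^2\le\kappa S(f).
\end{equation}
It follows that $\W=\{S<\n,\ \|f\|^2<\kappa\n\}$, and that a continuous curve along which $S<\n$ can neither leave nor enter $\W$. On $PW_1^-$ we have $\|f\|_{p+1}^{p+1}>\kappa\n$. Placing test functions far out on a half-line gives $\n\le\n^{\rm line}:=S(Q)$.

\begin{lemma}\label{line}
We have $\n=\n^{\rm line}$ in each of the following cases.
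\begin{enumerate}
\item[(i)] All $\alpha_v$ vanish, and every point lies on a trail that is infinite in both directions.
\item[(ii)] $\G$ is a tree with all degrees at least three, and $L$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that $S(f)\ge S(Q)$ when $\|f\|_\infty=Q(0)$. Let $W(s)=(s^2-\frac2{p+1}s^{p+1})^{1/2}$ on $[0,Q(0)]$. Then
\[
2S(f)=\int\big(|f'|^2+W(|f|)^2\big)dx+L^{-1}\sum_v\alpha_v|f(v)|^2 .
\]
An infinite trail starting at $x$ contributes at least $2\int_0^{|f(x)|}W$ to the integral. So a doubly infinite trail through a maximum point of $|f|$ contributes at least $4\int_0^{Q(0)}W=2S(Q)$. This proves (i). In case (ii), each vertex $v$ is the origin of an infinite path that shares no edge with this trail. The rest of the graph therefore contributes at least $c\max_v|f(v)|^2$, which absorbs the vertex terms.
\end{proof}

Case (i) is condition (H) of \cite{AST}; for stars see \cite{ACFN}.

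\begin{proof}[Proof of Corollary~\ref{Cor}, assuming Theorems~\ref{ThA} and~\ref{ThB}]
Let $u_0\neq0$, and choose $\omega$ so that the line soliton $Q_\omega$ of frequency $\omega$ has mass $M(u_0)$. Small mass means large $\omega$. The hypotheses say that $E(u_0)<E(Q_\omega)$ and $q(u_0)<\|Q_\omega'\|_2^2$. By Lemma~\ref{line} and the description of $\W$ above, $u_0\in PW_\omega^+$.
\end{proof}

We regard the line as a star with two edges. On a Kirchhoff star, define
\[
K(f)=2\|f'\|_2^2+\mu\tfrac{p-1}{p+1}\|f\|_{p+1}^{p+1}.
\]

\begin{lemma}\label{star}
On a Kirchhoff star, let $\mu=-1$, $f\ne0$, $S(f)\le\n$ and $\|f\|^2\le\kappa\n$. Then $K(f)\ge0$. If $K(f)=0$, then $S(f)=\n$ and $\|f\|^2=\|f\|_{p+1}^{p+1}=\kappa\n$.
\end{lemma}

\begin{proof}
Let $f_\lambda=\lambda^{1/2}f(\lambda\,\cdot)$. If $K(f)\le0$, then $S(f_\lambda)$ decreases strictly to $-\infty$ on $\lambda\ge1$. If also $\|f\|^2<\kappa\n$, then $f_\lambda\in\W$ for $\lambda$ slightly larger than $1$, and hence for all $\lambda>1$. This contradicts \eqref{well}. So $K(f)>0$ whenever $\|f\|^2<\kappa\n$. Applying this to $\theta f$ and letting $\theta\uparrow1$ gives $K(f)\ge0$ in general. The last assertion follows from \eqref{well}.
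\end{proof}

\section{Preliminaries for the proof of scattering}\label{Lin}

\subsection{Generalized eigenfunctions}

We work on the unscaled graph. Suppose that $H$ has no eigenvalue in $[0,\infty)$; this will be checked in each case. For real $k\ne0$, let $\psi_m(k,\cdot)$ be the solution of $-\psi''=k^2\psi$, with the vertex conditions, that equals $\delta_{lm}e^{-ikx}+\mathsf S_{lm}(k)e^{ikx}$ on the $l$-th half-line. The matrix $\mathsf S(k)$ is unitary. With $P_c$ the projection on the continuous spectrum, the standard eigenfunction expansion (see \cite{KS,BK}) reads
\begin{equation}\label{exp}
\varphi(H)P_c(x,y)=\frac1{4\pi}\int_\R\varphi(k^2)\Psi(k,x,y)\,dk,\qquad
\Psi=\sum_m\psi_m(k,x)\overline{\psi_m(k,y)} .
\end{equation}

The entries of $\mathsf S$ and the Cauchy data on the bounded edges solve a linear system with entire coefficients, so they are meromorphic in $k$. They have no real pole, even at $k=0$. For $\mathsf S$ this follows from unitarity. At a pole of the Cauchy data, the leading Laurent coefficient would be an eigenfunction of $H$.

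Let $\A$ be the Banach algebra of Fourier transforms of finite measures. For $g\in\A$,
\begin{equation}\label{osc}
\Big|\int e^{-itk^2}g(k)\,dk\Big|\lesssim|t|^{-1/2}\|g\|_\A .
\end{equation}
Here and below, oscillatory integrals are regularized by a factor $e^{-\varepsilon k^2}$, which has norm $1$ in $\A$. By the analyticity just shown,
\begin{equation}\label{low}
\sup_x\|\chi(k/k_0)\psi_m(k,x)\|_\A<\infty\qquad\text{for each }k_0>0 .
\end{equation}

At a vertex of degree $d$, incoming amplitudes are mapped to outgoing ones by the unitary matrix $\frac{2ik}{ikd-\alpha_v}\mathbf1\mathbf1^T-I$. Let $\mathbf a$ be the vector of amplitudes of $\psi_m$ leaving the vertices along the bounded edges. Then
\begin{equation}\label{amp}
\mathbf a=\Sigma(k)\Theta(k\ell)\mathbf a+\mathbf b_m(k).
\end{equation}
Here $\Sigma$ and $\mathbf b_m$ consist of entries of the vertex matrices, $\ell$ is the vector of lengths, and $\Theta(\theta)$ is diagonal with entries $e^{i\theta_e}$. On each edge, $\psi_m(k,x)$ is an affine function of $\mathbf a$, with coefficients bounded in $\A$ uniformly in $x$. In the Kirchhoff case $\Sigma=\Sigma_0$ and $\mathbf b_m$ are constant. In that case a vector fixed by $\Sigma_0\Theta(\theta)$ emits nothing into the half-lines, by unitarity. It therefore defines an eigenfunction, with eigenvalue $1$, on the graph with lengths $\theta_e>0$.

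\subsection{Trees}

Let $w=e^{-\beta|x|}$, where $\beta>0$ and $|x|$ is the distance from a fixed vertex. For trees without vertices of degree one, estimate \eqref{disp} below was proved in \cite{BI1} for Kirchhoff vertices, and in \cite{BI2} under a condition at zero energy. We include a short proof without that condition.

\begin{proposition}\label{tree}
Let $\G$ be a tree with at most one vertex of degree one. Then
\begin{equation}\label{disp}
\|e^{-itH}P_c\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}.
\end{equation}
If $Hf=0$ has no bounded nonzero solution, then for $l=0,1$,
\begin{gather}
\|we^{-itH}P_cf\|_{L^2_tH^l}\lesssim\|f\|_{H^l},\qquad
\Big\|\int e^{isH}P_cF\,ds\Big\|_{H^l}\lesssim\|w^{-1}F\|_{L^2_tH^l},\label{sm1}\\
\Big\|w\int_0^te^{-i(t-s)H}P_cF\,ds\Big\|_{L^2_tH^1}\lesssim\|w^{-1}F\|_{L^2_{t,x}} .\label{sm2}
\end{gather}
\end{proposition}

\begin{proof}
An eigenfunction with nonnegative eigenvalue vanishes on the half-lines. The edges on which it is not identically zero form a finite forest. A leaf of this forest must have degree one in $\G$, since otherwise the vertex conditions give zero Cauchy data there. A nonempty forest has at least two leaves, so there is no such eigenfunction.

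This applies to Kirchhoff trees with arbitrary lengths. So $(I-\Sigma_0\Theta(\theta))^{-1}$ is a smooth function on the torus, and its restriction to the line $\theta=k\ell$ belongs to $\A$. Moreover $\|(1-\chi(k/k_0))(\Sigma(k)-\Sigma_0)\|_\A=O(1/k_0)$. For large $k_0$, a Neumann series in \eqref{amp}, together with \eqref{low}, gives $\sup_x\|\psi_m(\cdot,x)\|_\A<\infty$. Now \eqref{disp} follows from \eqref{exp} and \eqref{osc}.

Under the additional assumption, $\psi_m(0,\cdot)=0$. The same reasoning then gives
\[
\|k^{-1}\partial_x\psi_m(\cdot,x)\|_\A\lesssim1,\qquad\|k^{-1}\psi_m(\cdot,x)\|_\A\lesssim\langle x\rangle .
\]
The Fourier transform of $k/(k^2-z^2)$ is bounded uniformly in $\im z>0$. By \eqref{exp}, the kernel of $(H-z^2)^{-1}P_c$ and its $x$-derivative are therefore $O(\langle x\rangle)$. Plancherel's theorem in $t$ gives \eqref{sm2}.

The first estimate in \eqref{sm1} follows from Plancherel's theorem in $t$, since $|\psi_m|^2\lesssim\langle x\rangle|k|$ and $|\partial_x\psi_m|^2\lesssim k^2$. For the second, note that $k^2(f,\psi_m)=q(f,\psi_m)$, so that $|(f,\psi_m)|\lesssim\min(|k|,|k|^{-l})\|w^{-1}f\|_{H^l}$. The square of the left side is then bounded by a constant times $\int_0^\infty k\,\|w^{-1}\widehat F(k^2)\|_{H^l}^2dk$, where $\widehat F$ is the Fourier transform in time.
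\end{proof}

Estimate \eqref{disp} implies the usual Strichartz estimates. The Christ--Kiselev lemma gives the retarded estimates from $L^{6/5}_{t,x}$ to the weighted space, and from the weighted space to $L^6_{t,x}\cap L^4_tL^\infty_x$. All these estimates at the $L^2$ level hold on $\G_L$ with constants independent of $L$, if $w$ is replaced by $w_L=L^{-1}w(\cdot/L)$.

\subsection{Graphs with cycles}

\begin{proposition}[Weak dispersive estimate]\label{weak}
Let $\G$ be a Kirchhoff graph without loops. For almost every $\ell$ there are $C,\nu>0$ such that, for all $L>0$ and $t\in\R$,
\begin{equation}\label{WD}
\|e^{-itH_L}(H_L+1)^{-1}\|_{L^1\to L^\infty}\le C\langle t\rangle^{-\nu}.
\end{equation}
For the Kirchhoff trees of Proposition~\ref{tree}, this holds for every $\ell$.
\end{proposition}

\begin{proof}
The kernel of $(H_L+1)^{-1}$ is positive, has integral $1$, and is at most $1$. This gives \eqref{WD} for $|t|\le2$ by the Cauchy--Schwarz inequality, and for trees by \eqref{disp}. From now on let $|t|\ge2$.

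\emph{Step 1: absence of eigenvalues.} The lengths for which $H$ has an eigenvalue form the cone over the real analytic set $\{\theta:\det(I-\Sigma_0\Theta(\theta))=0\}$. This cone is a countable union of smooth images of manifolds. By Sard's theorem it is null or has an interior point. We use the following theorem of Berkolaiko and Liu \cite{BL}: on a compact connected Kirchhoff graph that has no loop and is not a circle, for a residual set of lengths no eigenfunction vanishes at a vertex. Truncate the half-lines to pendant edges. An eigenfunction of $H$ is then an eigenfunction of the truncated graph, for all pendant lengths, and it vanishes at a vertex. So the cone has no interior point, and it is null.

\emph{Step 2: long paths.} Let $\U=\Sigma_0\Theta(\theta)$, let $n_0$ be its size, and let $\mathsf B$ be the matrix with columns $\mathbf b_m$. Unitarity gives $\U\U^*+\mathsf B\mathsf B^*=I$. The kernel of $Y=I-(\U^{n_0})^*\U^{n_0}$ is the unitary part of the contraction $\U$. It reduces $\U$ and is orthogonal to the range of $\mathsf B$.

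Let $r$ be the maximal rank of $Y(\theta)$, and let $\Delta(\theta)$ be the $r$-th elementary symmetric function of its eigenvalues. This is a nonnegative trigonometric polynomial that does not vanish identically. On $(\ker Y)^\perp$ we have $\|\U^{n_0}\|^2\le1-\Delta$. Telescoping gives
\[
\sum_{n\ge T}\|\U^n\mathsf B\|_{HS}^2\le n_0(1-\Delta)^{\lfloor T/n_0\rfloor}.
\]
The set $\{\Delta<\varepsilon\}$ has measure $O(\varepsilon^c)$ for some $c>0$. The terms $\U^n\mathsf B$ are orthogonal in $L^2(d\theta)$, because they are homogeneous of different degrees in the variables $e^{i\theta_e}$. Hence $\mathbf a_T=\sum_{n\ge T}\U^n\mathsf B$ satisfies
\[
\int|\mathbf a_T(\theta)|^2d\theta\lesssim\langle T\rangle^{-4\nu_0}\qquad\text{for some }\nu_0>0 .
\]
For $|k|\ge1$, the integral of $|\mathbf a_T(k\ell)|^2$ over a fixed box of lengths obeys the same bound. Multiply by $\langle T\rangle^{2\nu_0}\Lambda^{-1}\log^{-2}(2\Lambda)$, integrate over $\Lambda\le|k|\le2\Lambda$, and sum over $\Lambda\in\{1,2,4,\dots\}$ and $T\in\{0,1,2,4,\dots\}$. The sum converges. So for almost every $\ell$, and all such $\Lambda$ and $T$,
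\begin{equation}\label{tail}
\int_{\Lambda\le|k|\le2\Lambda}|\mathbf a_T(k\ell)|^2dk\le C(\ell)\,\Lambda\log^2(2\Lambda)\,\langle T\rangle^{-2\nu_0}.
\end{equation}

\emph{Step 3: $|t|\ge L^{1/2}$.} The kernel in \eqref{WD} is
\[
\frac1{4\pi}\int_\R\frac{Le^{-itk^2/L^2}}{k^2+L^2}\,\Psi(k,x/L,y/L)\,dk .
\]
Define $\Psi_T$ by replacing the solution $\sum_{n\geq0}\U^n\mathbf b_m$ of \eqref{amp} by the sum over $n<T$. It is built from trigonometric polynomials of degree at most $T$, and $\|\Psi_T\|_\A\lesssim T^{C_1}$. Also $|\Psi-\Psi_T|\lesssim|\mathbf a_T|(1+|\mathbf a_0|+|\mathbf a_T|)$. Split
\[
\Psi=\chi\Psi+(1-\chi)\Psi_T+(1-\chi)(\Psi-\Psi_T).
\]
Use \eqref{osc}, \eqref{low} and $\|L^2/(k^2+L^2)\|_\A=1$ for the first two terms, and \eqref{tail} for the third. The kernel is then bounded by a constant times
\[
T^{C_1}|t|^{-1/2}+T^{-\nu_0}\log^2(2+L).
\]
Since $L\le t^2$, taking $T$ comparable to a small power of $|t|$ gives \eqref{WD}.

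\emph{Step 4: $2\le|t|\le L^{1/2}$.} Let $u=e^{-itH_L}(H_L+1)^{-1}\delta_y$. There is a radial cutoff $\zeta$ at scale $cL$, equal to $1$ near $y$, whose support is isometric to a ball in a star or in the line. Let $\tilde u$ be the corresponding solution there. Both $u$ and $\tilde u$ are bounded in $H^1$. The initial error and the error in the equation for $\zeta\tilde u$ are $O(1/L)$ in $L^2$, so $\|u-\zeta\tilde u\|_2\lesssim|t|/L$. By interpolation and \eqref{disp},
\[
\|u\|_\infty\lesssim|t|^{-1/2}+(|t|/L)^{1/2}\lesssim|t|^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of scattering for large powers}\label{Large}

In this section we work on the Kirchhoff graph $\G_L$, write $H=H_L$, and assume \eqref{WD}. The constants $c$ and $C$ are independent of $L>0$ and of $p$. The symbol $o(1)$ refers to $p\to\infty$, uniformly in $L$.

\subsection{Green functions}

Let $G=(H+1)^{-1}$ and $g_y=G(\cdot,y)/G(y,y)$. Then $0<g_y\le1$, and the $H^1$ inner product satisfies $\langle f,g_y\rangle=f(y)/G(y,y)$. Testing with $e^{-\operatorname{dist}(\cdot,y)}$ shows that $c\le G(y,y)\le1$.

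Let $\gamma=\sup_yG(y,y)$, so that $\|f\|_\infty^2\le\gamma\|f\|^2$. H\"older's inequality gives $C_S\le\gamma^{(p-1)/(p+1)}$. The functions $g_y$ are uniformly H\"older continuous, so testing \eqref{Sob} with them gives $C_S\ge\gamma-o(1)$. Hence
\[
C_S=\gamma+o(1),\qquad\kappa\n=\gamma^{-1}+o(1).
\]
In particular $\|f\|_\infty\le1+o(1)$ on $\W$. We also have $\|f-f(y)g_y\|^2=\|f\|^2-|f(y)|^2/G(y,y)$. Therefore, for each small $\delta>0$ and $p\ge p(\delta)$,
\begin{equation}\label{peak}
f\in\W,\quad|f(y)|\ge1-\delta\quad\Longrightarrow\quad\|f-e^{i\arg f(y)}g_y\|\le C\sqrt\delta .
\end{equation}

\begin{lemma}[No return]\label{return}
Let $\delta>0$ be small, let $p\ge p(\delta)$, and let $u$ be a solution in $\W$. Then either $u$ scatters, or $\|u(t)\|_\infty\ge1-C\delta^{1/4}$ for all large $t$.
\end{lemma}

\begin{proof}
By \eqref{WD} and the $TT^*$ argument, $\|e^{-itH}f\|_{L^\varrho_tL^\infty_x}\le C\|f\|$ for a fixed large $\varrho$. Let $\mathcal I$ be an interval on which $\|u\|_\infty\le1-\delta$. Then
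\[
\||u|^{p-1}u\|_{L^1(\mathcal I;H^1)}\le Cp(1-\delta)^{p-1-\varrho}\|u\|_{L^\varrho(\mathcal I;L^\infty)}^\varrho .
\]
For large $p$, Duhamel's formula and a continuity argument show that the left side is at most $\delta$, whatever the length of $\mathcal I$. So $u$ scatters unless the set $\{t\geq0:\|u(t)\|_\infty\ge1-\delta\}$ is unbounded.

Suppose that this set is unbounded, and let $(t_0,t_0+\tau)$ be a component of its complement with $t_0$ in the set. Apply \eqref{peak} at the two endpoints. We obtain points $y_0,y_1$ and a phase $\theta$ with
\[
\|e^{-i\tau H}g_{y_0}-e^{i\theta}g_{y_1}\|\le C\sqrt\delta .
\]
For $\Lambda\ge1$, the operator $(H+1)(H+\Lambda)^{-1}$ is a contraction on $H^1$. Apply it and evaluate at $y_1$. The rescaled forms of $G(y,y)\ge c$ and of \eqref{WD} give
\[
c\Lambda^{-1/2}\le C\Lambda^{-1/2}\langle\Lambda\tau\rangle^{-\nu}+C\sqrt\delta .
\]
Taking $\Lambda=c'/\delta$ with $c'$ small, we find $\tau\le C\delta$. Hence $\|u(t)-u(t_0)\|_2\le C\sqrt\delta$ on this component. By interpolation, $\|u(t)-u(t_0)\|_\infty\le C\delta^{1/4}$ there.
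\end{proof}

\subsection{A Lyapunov functional}

Define
\[
I(u)=\int\rho\,\im(\bar u\,Gu)\,dx .
\]
This functional is bounded on $\W$.

\begin{proposition}\label{Lyap}
There are $c_1,\delta_1>0$ such that the following holds for large $p$. If $u$ is a solution in $\W$ and $\|u(t)\|_\infty\ge1-\delta_1$, then
\[
\frac d{dt}I(u(t))\ge\min\{c_1,\ \n-S(u)\}.
\]
\end{proposition}

\begin{proof}
We choose first a small $\lambda_1$, then $\delta_1\ll\lambda_1^2$, and then $p$. Fix the time, and choose $y$ and the phase so that $u(y)\ge1-\delta_1$. Write $u=f+ih$ with $f,h$ real. Then $h(y)=0$, and $\|u-g_y\|\le C\sqrt{\delta_1}$ by \eqref{peak}.

\emph{Step 1: the derivative.} The operator $A=\rho G-G\rho$ is real, skew-adjoint on $L^2$, and bounded on $H^1$. We have $I=\frac12\im(Au,u)$. The equation gives
\[
\frac{dI}{dt}=S'(u)Au+2\int j\,\big(\im(\bar u\,Gu)\big)'dx .
\]
Since $j=fh'-hf'$ and $\im(\bar uGu)=fGh-hGf$, the last term is $O(\|h\|^2)$. Put $u_\lambda=u+\lambda Au$, $f_\lambda=\re u_\lambda$ and $h_\lambda=\im u_\lambda=h+\lambda Ah$. With $s(\lambda)=S(u_\lambda)$, we have shown that
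\begin{equation}\label{dI}
\frac{dI}{dt}\ge s'(0)-C\|h\|^2 .
\end{equation}

Write $s=s_1-s_2$, where $s_1=\frac12\|u_\lambda\|^2$. If $u=g_y$, then
\[
s_1'(0)=\frac{(Ag_y)(y)}{G(y,y)}=\int g_y^2(1-g_y^2)\,dx\ge2c_0>0 .
\]
The lower bound holds because $g_y$ falls from $1$ to $0$ along an infinite path while $\|g_y'\|_2\le C$. In general, therefore, $s_1'\ge c_0$ and $s_1''\le C$ on $[0,\lambda_1]$.

\emph{Step 2: an improved Sobolev inequality.} Let $Z=\{|u|\ge1-\sqrt{\lambda_1}\}$, a set of measure at most $C$. For $x\in Z$, \eqref{peak} gives $\|e^{i\theta}g_x-g_y\|\le C\lambda_1^{1/4}$ for some $\theta$. Since $\langle h,g_y\rangle=0$, it follows that $|h(x)|\le C\lambda_1^{1/4}\|h\|$. Hence, for $0\le\lambda\le\lambda_1$,
\[
\|h_\lambda\|_{L^{p+1}(Z)}^2\le\tfrac12C_S\|h_\lambda\|^2 .
\]
Outside $Z$ we have $|u_\lambda|\le1-\frac12\sqrt{\lambda_1}$, so $|u_\lambda|^{p+1}\le|f_\lambda|^{p+1}+o(1)h_\lambda^2$ there. Apply the triangle inequality in $L^{(p+1)/2}$ to $f_\lambda^2+\mathbf 1_Zh_\lambda^2$, and use \eqref{Sob} for $f_\lambda$. This gives
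\begin{equation}\label{imp}
\|u_\lambda\|_{p+1}^{p+1}\le\big(C_S\,D(\lambda)\big)^{\frac{p+1}2}+o(1)\|h_\lambda\|^2,\qquad
D(\lambda):=\|u_\lambda\|^2-\tfrac12\|h_\lambda\|^2 .
\end{equation}

We have $D(0)<\kappa\n$. On the other hand $\|u\|^2\ge(1-\delta_1)^2/\gamma$, so $D(\lambda_1)\ge\kappa\n+2c_0\lambda_1-C\delta_1>\kappa\n$. Let $\lambda_*\in(0,\lambda_1)$ be the first point at which $D=\kappa\n$. By \eqref{imp}, $\|u_\lambda\|_{p+1}^{p+1}\le C$ on $[0,\lambda_*]$, and
\begin{equation}\label{exit}
s(\lambda_*)\ge\n+\tfrac15\|h_{\lambda_*}\|^2\ge\n+\tfrac1{10}\|h\|^2 .
\end{equation}

\emph{Step 3: concavity.} By the Cauchy--Schwarz inequality, on $[0,\lambda_*]$,
\[
s_2''\ge(p-1)\int|u_\lambda|^{p-3}\big(\re(\bar u_\lambda Au)\big)^2dx\ge\frac{(p-1)(s_2')^2}{\|u_\lambda\|_{p+1}^{p+1}}\ge cp\,(s_2')^2 .
\]
Wherever $s'\le c_0/2$ we have $s_2'\ge c_0/2$, and so $s''<0$ if $p$ is large.

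If $s'(0)\ge c_0/2$, then \eqref{dI} gives $dI/dt\ge c_0/4$. Otherwise $s'\le s'(0)$ on $[0,\lambda_*]$, and \eqref{exit} gives
\[
s'(0)\ge\lambda_1^{-1}\big(\n-S(u)+\tfrac1{10}\|h\|^2\big).
\]
For small $\lambda_1$ this absorbs the error in \eqref{dI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Take lengths for which \eqref{WD} holds, and choose $\delta$ with $C\delta^{1/4}\le\delta_1$. Suppose that a solution in $\W$ does not scatter. By Lemma~\ref{return} and Proposition~\ref{Lyap}, $dI/dt$ is bounded below by a positive constant for large $t$. This is impossible because $I$ is bounded.

Conversely, a scattering solution tends to zero in $L^{p+1}$, by \eqref{WD} and density. It therefore cannot lie in $PW_1^-$.
\end{proof}

\section{Compactness on trees}\label{Comp}

We now fix $p>5$ and assume (T). In the defocusing case we set $\n=\mathcal E$, $\kappa=2$ and $\W=\{S<\mathcal E\}$. Then $\|f\|^2\le\kappa S(f)$ on $\W$ for both signs of $\mu$.

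Let $\mathscr L$ be the finite set consisting of the line and the Kirchhoff stars whose number of edges is the degree of a vertex of $\G$. Put $\n_\infty=\min_{\Gamma\in\mathscr L}\n(\Gamma)$. Transplanting compactly supported test functions gives
\begin{equation}\label{ninf}
\limsup_{L\to\infty}\n(\G_L)\le\n_\infty .
\end{equation}
The wells of all the graphs $\G_L$ with $L$ large, and of all $\Gamma\in\mathscr L$, are uniformly bounded in $H^1$.

\subsection{Solutions of small amplitude}\label{small}

If there is no eigenvalue, we put $\Phi=0$ and $\eta=u$, and all weighted norms below are to be omitted. This applies in particular on $\Gamma\in\mathscr L$.

Otherwise, work first on the unscaled graph. Let $\phi$ be the normalized eigenfunction, let $\beta$ be small, and write $F(u)=\mu|u|^{p-1}u$. The usual Lyapunov--Schmidt argument \cite{GNT,Miz} gives, for small $z\in\mathbb C$, a $C^1$ family
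\[
\Phi[z]=z\phi+r[z],\qquad r[z]\perp\phi,\qquad H\Phi+F(\Phi)=-\Omega(|z|)\Phi .
\]
It satisfies $\Phi[e^{i\theta}z]=e^{i\theta}\Phi[z]$, $\|w^{-2}r\|_{H^1}\lesssim|z|^p$ and $\|w^{-2}Dr\|_{H^1}\lesssim|z|^{p-1}$.

For a solution of small mass, put $z=(u,\phi)$, $\eta=u-\Phi[z]$ and $N=F(\Phi+\eta)-F(\Phi)$. Then $\eta=P_c\eta$ and $\dot z=i\Omega z-i(N,\phi)$, so
\begin{equation}\label{eta}
i\partial_t\eta=H\eta+P_cN-iDr[z]\big(-i(N,\phi)\big).
\end{equation}
Moreover $|N|\lesssim|\eta|^p+|\Phi|^{p-1}|\eta|$.

A solution in $\W(\G_L)$ has unscaled mass $O(L^{-(p-5)/(p-1)})$. In the scaled variables, the source in \eqref{eta} is therefore $P_c(F_1+F_2)$, where
\begin{equation}\label{src}
\|F_1\|_{6/5}\lesssim\|\eta\|_\infty^{p-5}\|\eta\|_6^5,\qquad
\|w_L^{-1}F_2\|_2\lesssim L^{-\frac{p-5}2}\|w_L\eta\|_2 .
\end{equation}
In these variables the normalized eigenfunction is $O(L^{-1/2})$ in $L^\infty$, and $\|r\|_{H^1}\to0$ as $L\to\infty$.

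Fix a small $\varepsilon>0$. Call a time $t$ \emph{active} if $\|u(t)\|_\infty\ge\varepsilon$. Let $\N(u;\mathcal I)$ be the largest number of active times in $\mathcal I$ with mutual distances at least $1$.

\begin{lemma}\label{quiet}
Let $u$ be a solution in the well of $\G_L$ with $L$ large, or of $\Gamma\in\mathscr L$. If $\N(u;\mathcal I)\le m$, then
\[
\|\eta\|_{Z(\mathcal I)}:=\|\eta\|_{L^6_{t,x}}+\|\eta\|_{L^4_tL^\infty_x}+\|w_L\eta\|_{L^2_{t,x}}\le C_m .
\]
If $\N(u;[0,\infty))<\infty$, then \eqref{res} holds as $t\to+\infty$.
\end{lemma}

\begin{proof}
The interval $\mathcal I$ is covered by $m$ intervals of length $2$ and $m+1$ intervals without active times. On the former we use the $H^1$ bound. On the latter, Proposition~\ref{tree} and \eqref{src} give
\[
\|\eta\|_Z\lesssim1+\varepsilon^{p-5}\|\eta\|_Z^5+L^{-\frac{p-5}2}\|\eta\|_Z .
\]
A continuity argument proves the first claim, and this fixes $\varepsilon$.

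For the second claim, return to the unscaled variables and write the source in \eqref{eta} as $P_c(F(\eta)+\widetilde F)$. Since $\eta\in L^4_tL^\infty\cap L^\infty_tH^1$, we have $F(\eta)\in L^1_tH^1$. The function $F(\Phi+\eta)-F(\Phi)-F(\eta)$ is $O(|\Phi||\eta|)$, and its derivative is $O(|\Phi'||\eta|+|\Phi||\eta'|)$. Hence $\|w^{-1}\widetilde F\|_{H^l}\lesssim\|w\eta\|_{H^l}$ for $l=0,1$.

The case $l=0$, with \eqref{sm1} and \eqref{sm2}, gives $w\eta\in L^2_tH^1$. The case $l=1$, with \eqref{sm1}, then shows that $e^{itH}\eta(t)$ converges in $H^1$. In particular $M(\eta(t))$ converges and $\eta(t)\rightharpoonup0$. By mass conservation $M(\Phi[z(t)])$ converges. This quantity is strictly increasing in $|z|$, so $|z(t)|$ converges.
\end{proof}

\subsection{Construction of a critical sequence}

An \emph{admissible sequence} consists of graphs $\Gamma_n$ and solutions $u_n$ in $\W(\Gamma_n)$ such that:
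\begin{itemize}
\item either $\Gamma_n=\G_{L_n}$ with $L_n\to\infty$, or $\Gamma_n\in\mathscr L$, in which case we put $L_n=\infty$;
\item $S(u_n)$ converges to a \emph{level} $\s\le\n_\infty$.
\end{itemize}
Below, $H$ denotes the operator of $\Gamma_n$, and we pass to subsequences freely.

A \emph{frame} is a sequence $(t_n,x_n)\in\R\times\Gamma_n$. We normalize it so that either $t_n=0$ or $|t_n|\to\infty$, and so that $x_n$ either is a vertex or moves away from all vertices. Balls of growing radius around $x_n$ are then isometric to balls in some $\Gamma\in\mathscr L$. By the Arzel\`a--Ascoli theorem, $u_n(t_n+\cdot)$ converges locally uniformly to a solution $U$ on $\Gamma$. The same holds for linear solutions that are bounded in $H^1$.

Let $r_n$ be the difference between $u_n(t_n)$ and $U(0)$, the latter cut off to these balls. By the Brezis--Lieb lemma and \eqref{well},
\begin{equation}\label{split}
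\|U(0)\|^2\le\kappa\s,\qquad S(U)+\kappa^{-1}\limsup_n\|r_n\|^2\le\s .
\end{equation}
We say that the convergence is \emph{strong} if $\|r_n\|\to0$.

Suppose that Theorem~\ref{ThB} fails. By Lemma~\ref{quiet} and \eqref{ninf}, there is an admissible sequence with
\begin{equation}\label{bad}
\N(u_n;[0,\infty))=\infty\quad\text{for every }n .
\end{equation}
Let $\s_*\le\n_\infty$ be the least level of an admissible sequence with $\N(u_n;\R)\to\infty$. The least level is attained, by a diagonal argument.

\begin{lemma}[Compactness]\label{PS}
Let $u_n$ be admissible with level $\s_*$. Assume that $\N(u_n;(-\infty,0])$ and $\N(u_n;[0,\infty))$ both tend to infinity. Then, along a subsequence and in some frame $(0,x_n)$, $u_n(0)$ converges strongly to a nonzero limit.
\end{lemma}

\begin{proof}
Let $M_\infty=\lim M(u_n)$. An active time forces the mass to be at least some $c_0>0$, so $M_\infty\ge c_0$. For each frame, let $U$ be the limit of $u_n(t_n+\cdot)$, and let $V$ be the limit of $e^{-it_nH}u_n(0)$. We use smooth test functions $\varphi$ with compact support in the open edges of $\Gamma$, and write $\varphi_n$ for their transplants to $\Gamma_n$.

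\emph{Step 1: orthogonality.} Call two frames orthogonal if $|t_n-\tilde t_n|+\operatorname{dist}(x_n,\tilde x_n)\to\infty$. In that case $(e^{it_nH}\varphi_n,e^{i\tilde t_nH}\tilde\varphi_n)\to0$. If $|t_n-\tilde t_n|\to\infty$, this follows from \eqref{disp} and the smallness of the eigenfunction in $L^\infty$. Otherwise it holds because a linear solution with zero data vanishes. Bessel's inequality then gives, for pairwise orthogonal frames,
\begin{equation}\label{Bessel}
\sum_lM(V^l)\le M_\infty .
\end{equation}

\emph{Step 2: if $t_n\ge0$ and $\N(u_n;[0,t_n])$ is bounded, then $M(V)=M(U)$.} This is clear if $t_n=0$, so let $t_n\to\infty$. By Lemma~\ref{quiet} and Fatou's lemma, $U\in L^6((-\infty,0]\times\Gamma)$. Hence $F(U)\in L^{6/5}$ there, and $e^{-iTH_\Gamma}U(-T)$ converges strongly in $L^2$ as $T\to\infty$.

Next apply Duhamel's formula for $\eta_n$ on $[0,t_n-T]$, with \eqref{src} and Lemma~\ref{quiet}. The contributions of $F_2$ and of $\Phi$ tend to zero. We obtain
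\[
\big|\big(e^{-iTH}u_n(t_n-T)-e^{-it_nH}u_n(0),\varphi_n\big)\big|
\lesssim\|e^{isH}P_c\varphi_n\|_{L^6(s\ge T)}+o(1).
\]
By \eqref{disp} the norm on the right is $O(T^{-1/6})$. Letting $n\to\infty$ and then $T\to\infty$ shows that the strong limit above is $V$. Thus $M(V)=M(U)$.

\emph{Step 3: for each $\delta>0$ there is a frame with $t_n\ge0$, $M(V)=M(U)$ and $S(U)>\s_*-\delta$.} By the definition of $\s_*$, there is $C_\delta$ such that $\N(U;\R)\le C_\delta$ for all solutions $U$ in the well of some $\Gamma\in\mathscr L$ with $S(U)\le\s_*-\delta$.

Fix $m>C_\delta M_\infty/c_0$. Let $t_n^1$ be the first nonnegative active time, and let $t_n^{l+1}$ be the first active time that is at least $t_n^l+1$, for $l<m$. Choose points $x_n^l$ with $|u_n(t_n^l,x_n^l)|\ge\varepsilon$. Group these $m$ space-time points into classes that stay at bounded mutual distance, and attach a frame to each class.

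These frames are pairwise orthogonal and satisfy the assumption of Step~2. Each limit $U$ has mass at least $c_0$, so \eqref{Bessel} allows at most $M_\infty/c_0$ classes. Hence one class has more than $C_\delta$ points, and its limit has $\N(U;\R)>C_\delta$. If $S(U)\le\s_*-\delta$, then \eqref{split} and \eqref{well} would put $U$ in the well, a contradiction. So $S(U)>\s_*-\delta$.

\emph{Step 4: conclusion.} Step~3 and its time reversal give frames with $t_n^-\le0\le t_n^+$. By \eqref{split}, $M(V^\pm)\ge M_\infty-C\delta>M_\infty/2$ for small $\delta$. By \eqref{Bessel} the two frames are not orthogonal, so $t_n^\pm=0$.

Now repeat this with smaller $\delta$, along further subsequences. By \eqref{Bessel} again, the new frame stays at bounded distance from the first one, so it has the same limit up to translation. Hence $S(U)=\s_*$, and \eqref{split} gives strong convergence.
\end{proof}

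\section{Proof of scattering on trees}\label{Rig}

\subsection{A virial functional that follows the solution}

Let $R$ be large, with $R^2\ll L$, and let $d(x)$ be the distance to the set of vertices. Choose a smooth nondecreasing function $a_0$ with $a_0(s)=s$ for $s\le2$ that is constant for $s\ge3$. Put
\[
a=R\,a_0(d/R)\,\chi(d/R^2),\qquad\zeta=1-\chi(d/R),\qquad b(s)=s\,\chi(s/R).
\]
We regard $a$ as a vector field pointing away from the nearest vertex. On each edge $e$, define
\[
X(x)=M(u)\,a(x)+\zeta(x)\int_eb(x-y)\zeta(y)\rho(y)\,dy,\qquad I_R(u)=\int Xj\,dx .
\]
Near each vertex $X=M(u)\,d$. For $u$ in the well we have $|X^{(l)}|\lesssim R^{1-l}$ and $|I_R|\lesssim R$.

The localized virial identity (see \cite{GO} for the computation at a vertex) reads
\begin{equation}\label{vir}
\frac{dI_R}{dt}=K_X(u)+\int j\,\partial_tX\,dx,
\end{equation}
where
\begin{gather*}
K_X(f)=\int X'\Big(2|f'|^2+\mu\tfrac{p-1}{p+1}|f|^{p+1}\Big)dx-\frac12\int X'''|f|^2dx+\frac{M(u)}L\sum_v\alpha_v|f(v)|^2,\\
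\partial_tX(x)=2\zeta(x)\int_e\partial_y\big[b(x-y)\zeta(y)\big]j(y)\,dy .
\end{gather*}
The last term in \eqref{vir} is $O(\|j\|_1^2)$.

\begin{lemma}\label{pos}
Let $u_n$ be admissible with level $\s$, and suppose that $u_n(0)$ converges strongly to $U\ne0$ in a frame $(0,x_n)$. Let $R_n\to\infty$ with $R_n^2/L_n\to0$, and let $\dot I_n$ be the derivative of $I_{R_n}(u_n(t))$ at $t=0$. Along a subsequence, one of the following holds:
\begin{enumerate}
\item[(i)] $\lim\dot I_n>0$;
\item[(ii)] $\s=\n_\infty$, and $\dot I_n\ge\n(\Gamma_n)-S(u_n)$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_*=\lim a'(x_n)$ and $\zeta_*=\lim\zeta(x_n)$. Since $a'\ge-C/R$, and $a'=1$ wherever $\zeta\ne1$, we have $a_*\ge0$ and $a_*+\zeta_*^2\ge1$. If $\zeta_*\ne0$, the limit graph is the line, and we put $P=\int\im(\bar UU')$.

Write $M=M(U)$. By strong convergence, $X'$ tends to the constant $X_*=M(a_*+\zeta_*^2)>0$ locally uniformly in the frame. Moreover
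\[
\dot I_n\to a_*MK(U)+\zeta_*^2\big(MK(U)-2P^2\big).
\]
On the line, $MK(U)-2P^2=MK(e^{-iPx/M}U)$. If $\mu=1$, the limit is positive. If $\mu=-1$ and $P\ne0$, the boost strictly lowers both $S$ and $\|\cdot\|$. So by Lemma~\ref{star} the limit is positive unless $K(U)=0$.

It remains to treat $\mu=-1$ and $K(U)=0$. Lemma~\ref{star} gives $\s=S(U)=\n(\Gamma)=\n_\infty$ and $\|U\|_{p+1}^{p+1}=\kappa\n_\infty$. Applied to $|U|$, it also gives $\||U|'\|_2=\|U'\|_2$. Hence $f_n=|u_n(0)|$ converges strongly to $|U|$, and $f_n\in\W(\Gamma_n)$. Put $D_n=\int j^2/\rho=\|u_n'(0)\|_2^2-\|f_n'\|_2^2$. Since $\|j\|_1^2\le M(u_n)D_n$, \eqref{vir} gives
\begin{equation}\label{phase}
\dot I_n\ge K_X(f_n)-CD_n,\qquad S(f_n)=S(u_n)-\tfrac12D_n .
\end{equation}

For small $\lambda\ge0$, the map $y\mapsto y-\lambda X(y)$ is a diffeomorphism of each edge. Let $J=(1-\lambda X')^{-1}$, and define $f_{n,\lambda}$ by
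\[
f_{n,\lambda}(y-\lambda X(y))=J(y)^{1/2}f_n(y).
\]
This function is continuous at the vertices, because $X'$ is constant near them. Its action $s_n(\lambda)$ equals
\[
\frac12\int\big|Jf_n'+\tfrac12J'f_n\big|^2+\frac{M(f_n)}2+\frac1{2L_n}\sum_v\alpha_vJ(v)f_n(v)^2-\frac1{p+1}\int J^{\frac{p-1}2}f_n^{p+1}.
\]
In particular $s_n'(0)=\frac12K_X(f_n)$. On a fixed small interval, $s_n$ converges in $C^2$ to
\[
s(\lambda)=\tfrac12J_*^2\|U'\|_2^2+\tfrac12M-\tfrac1{p+1}J_*^{\frac{p-1}2}\|U\|_{p+1}^{p+1},\qquad J_*=(1-\lambda X_*)^{-1}.
\]
Since $K(U)=0$, we have $s''(0)=-\frac{p-5}2X_*^2\|U'\|_2^2<0$.

Fix a small $\lambda_1>0$. For large $n$, $s_n$ is concave on $[0,\lambda_1]$. Also
\[
\|f_{n,\lambda_1}\|_{p+1}^{p+1}\to J_*(\lambda_1)^{\frac{p-1}2}\kappa\n_\infty>\kappa\n_\infty .
\]
By \eqref{well} and \eqref{ninf} (or directly, if $\Gamma_n\in\mathscr L$, since $S(u_n)\to\n_\infty$ and the comparison is made with $\n(\Gamma_n)$ as follows), we check that the curve leaves the well. If $\Gamma_n=\G_{L_n}$, then $\limsup\n(\Gamma_n)\le\n_\infty$. If $\Gamma_n\in\mathscr L$, the limit graph $\Gamma$ is $\Gamma_n$ or the line, so $\n(\Gamma_n)\le\n(\Gamma)=\n_\infty$. In both cases $f_{n,\lambda_1}\notin\W(\Gamma_n)$ for large $n$.

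Therefore $s_n(\lambda)\ge\n(\Gamma_n)$ for some $\lambda\in(0,\lambda_1]$. Concavity yields
\[
K_X(f_n)\ge\frac2{\lambda_1}\Big(\n(\Gamma_n)-S(u_n)+\tfrac12D_n\Big).
\]
For small $\lambda_1$, this and \eqref{phase} give (ii).
\end{proof}

\subsection{Extinction of the critical sequence}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Assume that the theorem fails, and let $\s_*$ be as in Section~\ref{Comp}.

\emph{Case $\s_*<\n_\infty$.} Take an admissible sequence of level $\s_*$ with $\N(u_n;\R)\to\infty$. There are intervals $\mathcal I_n$ with $|\mathcal I_n|\to\infty$ such that the value of $\N$ tends to infinity on each side of $\mathcal I_n$. Choose $R_n\to\infty$ with $R_n=o(|\mathcal I_n|)$ and $R_n^2=o(L_n)$.

Lemma~\ref{PS} applies to $u_n(t_n+\cdot)$ for any choice of $t_n\in\mathcal I_n$, and alternative (ii) of Lemma~\ref{pos} is excluded. Hence there is $c>0$ such that $\frac d{dt}I_{R_n}(u_n)\ge c$ on $\mathcal I_n$ for large $n$. This gives $|\mathcal I_n|\lesssim R_n$, a contradiction.

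\emph{Case $\s_*=\n_\infty$.} The sequence in \eqref{bad} then has level $\s_*$. Choose $T_n$ with $\N(u_n;[0,T_n])\ge n$, and let $R_n=L_n^{1/3}$. We claim that, for large $n$,
\[
\frac d{dt}I_{R_n}(u_n(t))\ge\min\Big\{\frac1n,\ \n(\Gamma_n)-S(u_n)\Big\}>0\qquad\text{for all }t\ge T_n .
\]
Otherwise there are times $t_n\ge T_n$, along a subsequence, at which this fails. Lemmas~\ref{PS} and~\ref{pos}, applied to $u_n(t_n+\cdot)$, exclude this. The claim contradicts the boundedness of $I_{R_n}(u_n(t))$ for fixed $n$.
\end{proof}

\appendix

\section{Standing waves inside the well}\label{App}

We prove Theorem~\ref{ThC} by placing a soliton on a bounded edge $e$, of length $\ell$, and showing that the two vertices lower its mass. Related standing waves appear in \cite{BMP,PSV}. We work on $\G_L$, with $p\in[5,6]$, and solve $-\phi''+\phi=|\phi|^{p-1}\phi$.

Removing $e$ leaves two trees $T_1,T_2$, with roots $v_1,v_2$. Let $\nu_i$ be the minimum of $\|f\|_{H^1(T_i)}^2$ under the constraint $f(v_i)=1$. Two edge-disjoint infinite paths start at $v_i$, so $2\le\nu_i\le C$ uniformly in $L$.

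For small $s>0$, the contraction principle gives a solution on $T_i$ with $\phi(v_i)=s$, with $\|\phi\|_{H^1}\lesssim s$, and with Kirchhoff conditions at the other vertices. Its outgoing derivatives at $v_i$ add up to $-\mathcal F_i(s)$, where $\mathcal F_i(0)=0$ and $\mathcal F_i'(s)=\nu_i+O(s^4)$.

On $e$ we use a positive solution with a single maximum $A$, satisfying
\[
(\phi')^2=h+\phi^2-\tfrac2{p+1}\phi^{p+1},\qquad0<h\ll1 .
\]
The Kirchhoff condition at $v_i$ becomes $h=\mathcal F_i(s_i)^2-s_i^2+\frac2{p+1}s_i^{p+1}$. Since $\nu_i\ge2$, this determines $s_i$, comparable to $\sqrt h$, continuously in $(h,p)$. The length that this arc requires is
\[
\sum_{i=1}^2\int_{s_i}^A\frac{d\phi}{\sqrt{h+\phi^2-\frac2{p+1}\phi^{p+1}}}=\log\frac1h+O(1),
\]
uniformly in $p$ and $L$. By the intermediate value theorem, for large $L$ it equals $L\ell$ at some $h\in[C^{-1}e^{-L\ell},Ce^{-L\ell}]$. This gives a standing wave $\phi$.

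Let $p=5$, and let $M_5$ be the mass of $Q$ for this power. After the substitution $y=\phi^2$, the mass on $e$ is at most
\[
m(h)=\int_0^{A^2}\frac{dy}{\sqrt{1+h/y-y^2/3}},\qquad m(0)=M_5 .
\]
The part $y\ge1$ is a smooth function of $h$, because the turning point is simple. On $y\le1$ the integrand decreases with $h$, and it does so by at least $ch/y$ when $y\ge h$. The two trees carry mass $O(h)$. Hence the total mass is at most $M_5-ch\log(1/h)+Ch$.

Fix $L$ so large that this is less than $M_5-2\delta$, for some $\delta>0$, throughout the above interval of $h$. By continuity in $p$, for $p$ close to $5$ we obtain a standing wave with $M(\phi)\le M_5-\delta$ and $\|\phi\|_{H^1}\le C$. Then $S_\omega(\phi)\le C+\frac\omega2(M_5-\delta)$. On the other hand, Lemma~\ref{line}(i) and scaling give
\[
\n_\omega=\omega^{\frac{p+3}{2(p-1)}}\n^{\rm line}\longrightarrow\tfrac\omega2M_5\qquad(p\downarrow5),
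\]
because $E(Q)=0$ when $p=5$. Fix a large $\omega\ge1$. For $p$ close to $5$ we have $S_\omega(\phi)<\n_\omega$ and $\|\phi\|_{p+1}^{p+1}=q(\phi)+M(\phi)\le\|\phi\|_\omega^2$. Thus $\phi\in PW_\omega^+$, and scaling back to $\G$ proves Theorem~\ref{ThC}.\qed

\end{document}
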